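\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\D{\mathcal D}

\title{\textbf{A short proof of Nekhoroshev's estimates for quasi-periodic time-dependent perturbations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bounemoura proved that the actions of a convex integrable Hamiltonian remain stable for exponentially long times under an analytic perturbation which is quasi-periodic in time, with Diophantine frequencies. We give a short and self-contained proof of this theorem, with the same exponents and the same explicit constants. The covering of the action space by resonant blocks is replaced by the choice of one auxiliary frequency whose small divisors have a gap, and all initial conditions are then treated by the same argument.
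\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

Let $D$ be an open subset of $\R^n$, $n\geq 1$, and $\T=\R/2\pi\Z$. On $\T^n\times D$, consider a real-analytic Hamiltonian $h(I)+f(\theta,I)$ in which $f$ has size $\varepsilon$. When $h$ is steep and $\varepsilon$ is small, Nekhoroshev's theorem (\cite{Nek77}) bounds the drift of the actions along every solution by
\begin{equation}\label{nek}
\|I(t)-I(0)\|\leq C\varepsilon^b, \quad |t|\leq C^{-1}\exp\left(c\varepsilon^{-a}\right).
\end{equation}
For a convex $h$ one can take
\[ a=b=\frac{1}{2n}. \]
These values were reached by Lochak and Neishtadt (\cite{Loc92}, \cite{LN92}) through approximation by periodic frequencies, and by P\"oschel (\cite{Pos93}) through a refinement of Nekhoroshev's geometry of resonances. For the best time exponent at this radius, see \cite{YL26}.

Suppose now that the perturbation has the form $f(\theta,t\alpha,I)$, with $t\alpha\in\T^m$, $m\geq1$, and that for some $\gamma>0$ and $\tau\geq m-1$,
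\begin{equation}\label{dio}\tag{$\mathrm{Dio}_{\gamma,\tau}$}
|l\cdot\alpha|\geq\gamma|l|^{-\tau}, \quad l\in\Z^m\setminus\{0\}.
\end{equation}
Throughout, $|\cdot|$ is the $\ell^1$-norm of an integer vector and $\|\cdot\|$ is the Euclidean norm. For convex $h$, Chirikov and Lochak (\cite{Chi79}, \cite{LMS03}) conjectured~\eqref{nek} with $a=b=(2(n+1+\tau))^{-1}$. The first exponential estimate for $m\geq2$ is due to Bounemoura (\cite{Bou16}), who obtained
\begin{equation}\label{exponents}
a=\frac{1}{2(n+1)(\tau+1)}, \quad b=\frac{(n+1)\tau+1}{2(n+1)(\tau+1)}.
\end{equation}
Bambusi, Barbieri, Giralt and Langella (\cite{BBGL26}) have since treated P-steep Hamiltonians, and they recover~\eqref{exponents} in the convex case. Both proofs cover the action space by resonant blocks indexed by submodules of $\Z^{n+m}$, and both quote the normal form lemma of \cite{Pos93}.

Our aim is to prove Bounemoura's theorem without this geometry, and without quoting any result of perturbation theory.

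\subsection{Main result}

We work in the extended phase space, with angles $x=(\theta,\varphi)\in\T^{n+m}$ and actions $y=(I,J)\in\bar D:=D\times\R^m$. As in \cite{Bou16}, the perturbation may depend on $J$:
\begin{equation}\label{Ham}\tag{H}
H(x,y)=\bar h(y)+f(x,y), \quad \bar h(y):=h(I)+\alpha\cdot J.
\end{equation}
Let $r_0,s_0>0$, and write $V_rX$ for the set of complex points at distance less than $r$ from $X$. The function $h$ is real-analytic on $V_{r_0}D$, and there are constants $M$, $\Omega$ and $0<\mu\leq\min\{1,M\}$ such that
\begin{equation}\label{hyph}\tag{$h$}
\begin{cases}
\|\nabla^2h(I)\|\leq M, & I\in V_{r_0}D,\\
\|(\nabla h(I),\alpha)\|\leq\Omega, \quad \nabla^2h(I)u\cdot u\geq\mu\|u\|^2, & I\in V_{r_0}D\cap\R^n,\ u\in\R^n.
\end{cases}
\end{equation}
(The constant $\mu$ is called $m$ in \cite{Bou16}.) The function $f=\sum_\nu f_\nu(y)e^{i\nu\cdot x}$ is real-analytic and satisfies
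\begin{equation}\label{pert}\tag{$\varepsilon$}
\sup_{y\in V_{r_0}\bar D}\ \sum_{\nu\in\Z^{n+m}}|f_\nu(y)|e^{s_0|\nu|}\leq\varepsilon.
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{Bou16}}]\label{thm1}
Assume~\eqref{hyph}, \eqref{pert} and~\eqref{dio}. Take $a$ and $b$ from~\eqref{exponents}, and set
\[ R_*=\frac{\mu\gamma}{10M(n+1)^\tau}, \quad T_*=\frac{3s_0}{\Omega}, \quad \varepsilon_0=\frac{\mu\gamma^2}{2^{10}(n+1)^{2\tau}}\left(\frac{\mu}{10M}\right)^{2(n+1)}, \quad \varepsilon_*=\varepsilon_0\left(\frac{r_0}{R_*}\right)^{\frac1b}. \]
If $\varepsilon\leq\min\{\varepsilon_0,\varepsilon_*\}$, then every solution of~\eqref{Ham} with $I(0)=I_0\in D$ satisfies
\[ \|I(t)-I_0\|\leq R_*\left(\frac{\varepsilon}{\varepsilon_0}\right)^b, \quad |t|\leq T_*\exp\left(\frac{s_0}{6}\left(\frac{\varepsilon_0}{\varepsilon}\right)^a\right). \]
\end{theorem}

\subsection{Strategy of the proof and plan of the paper}

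In the autonomous case, Lochak avoids the geometry of resonances by replacing the initial frequency with a periodic vector nearby. It is pointed out in \cite{Bou16} that this meets an obstacle when $m\geq2$, since $\R^n\times\{\alpha\}$ contains no periodic vector. We keep only one property of periodic vectors $w$: up to a given order $K$, each divisor $\nu\cdot w$ is \emph{either zero or large}. Vectors $w=(\omega_*,\alpha)$ with such a gap do exist near every frequency $(\omega,\alpha)$. To find one, we make $\omega_*$ satisfy as many independent resonance relations as possible, subject to a bound on its distance to $\omega$.

Given $w$, we write
\begin{equation}\label{split}
H=L+\big(h(I)-\omega_*\cdot I\big)+f, \quad L(y):=w\cdot y,
\end{equation}
and follow the single function $L$. A harmonic with zero divisor does not move $L$, a harmonic with a large divisor can be averaged out, and a harmonic of order greater than $K$ is exponentially small. So $L$ changes by $O(\varepsilon)$ during a time exponential in $K$. By conservation of energy the same holds for the convex function $h(I)-\omega_*\cdot I$, and this confines $I$.

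The ingredients have the following origins. Moving a frequency so that near-resonances become exact, with a gap above them, is an idea used by Gauckler, Hairer and Lubich (\cite{GHL13}) for fast oscillators over polynomial times; see also \cite{BG93} and \cite{BGPP13}. Weighting the distance to a resonance by a volume comes from \cite{Pos93}. The use of Cramer's rule to bring in~\eqref{dio} comes from \cite{Bou16}. Confinement by energy and convexity goes back to \cite{BG86} and \cite{Loc92}, and was adapted to $\bar h$ in \cite{Bou16}. The averaging scheme, with one long step followed by many short ones, is a compact version of the classical one (\cite{Nei84}, \cite{LN92}, \cite{Pos93}). Finally, in the autonomous case Yu and Li (\cite{YL26}) also argue from the frequency at a single point, and add resonant vectors one at a time. Our contribution is the extremal choice of $\omega_*$ with $\alpha$ held fixed, and the resulting reduction of Theorem~\ref{thm1} to one local estimate.

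The vector $w$ is found in \S\ref{s2}, the local estimate is proved in \S\ref{s3}, and Theorem~\ref{thm1} follows in \S\ref{s4}. In \S\ref{s5} we record what the argument gives without~\eqref{dio}, and \S\ref{s6} compares it with the original proof.

\section{A gap in the small divisors}\label{s2}

Integer vectors are written $\nu=(k,l)\in\Z^n\times\Z^m$. All the arithmetic we need is in the next lemma.

\begin{lemma}\label{gap}
Let $K\geq1$, $F\geq1$ and $\rho_0>0$, and assume that
\begin{equation}\label{arith}
|l\cdot\alpha|\geq\rho_0(FK)^{n+1}, \quad l\in\Z^m, \quad 0<|l|\leq(n+1)K^{n+1}.
\end{equation}
Then for every $\omega\in\R^n$ there exist $\rho\in[\rho_0,\rho_0(FK)^n]$ and $\omega_*\in\R^n$ with $\|\omega_*-\omega\|\leq\rho$, such that $w=(\omega_*,\alpha)$ satisfies, for every $|\nu|\leq K$,
\[ \nu\cdot w=0 \quad\text{or}\quad |\nu\cdot w|\geq(F-1)K\rho. \]
\end{lemma}

\begin{proof}
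Consider vectors $\nu_i=(k_i,l_i)$, $1\leq i\leq d$, with $|\nu_i|\leq K$ and $k_1,\dots,k_d$ linearly independent. Let $\Delta$ be the $d$-dimensional volume of the parallelepiped spanned by the $k_i$, with $\Delta=1$ if $d=0$. Call the family \emph{attainable} if some $\omega_*\in\R^n$ satisfies
\[ \nu_i\cdot(\omega_*,\alpha)=0 \quad (1\leq i\leq d), \qquad \|\omega_*-\omega\|\leq\rho:=\frac{\rho_0(FK)^d}{\Delta}. \]
The empty family is attainable, and $d\leq n$ always. Choose an attainable family with $d$ maximal, together with its $\omega_*$ and $\rho$. Since $\Delta^2$ is a positive integer and $\Delta\leq K^d$, the number $\rho$ lies in the required interval. Let $\nu=(k,l)$ with $|\nu|\leq K$, and let $u$ be the component of $k$ orthogonal to $k_1,\dots,k_d$.

Suppose that $u\neq0$. Adding $\nu$ to the family multiplies $\Delta$ by $\|u\|$, and the point $\omega_+=\omega_*-(\nu\cdot w)u/\|u\|^2$ satisfies all $d+1$ resonance relations. The larger family is not attainable, so
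\[ \frac{FK\rho}{\|u\|}<\|\omega_+-\omega\|\leq\rho+\frac{|\nu\cdot w|}{\|u\|}. \]
As $\|u\|\leq K$, this gives $|\nu\cdot w|>(F-1)K\rho$.

Suppose that $u=0$. Let $q$ be a non-zero $d\times d$ minor of the matrix $(k_1,\dots,k_d)$, with $q=1$ if $d=0$. Projections do not increase volume, so $|q|\leq\Delta\leq K^d$. By Cramer's rule and Hadamard's inequality, $qk=\sum_iq_ik_i$ with integers $|q_i|\leq K^d$. Hence
\[ q\nu-\sum_iq_i\nu_i=(0,l'), \quad |l'|\leq(d+1)K^{d+1}, \quad q\,\nu\cdot w=l'\cdot\alpha. \]
If $l'=0$ then $\nu\cdot w=0$. Otherwise~\eqref{arith} gives $|\nu\cdot w|\geq\rho_0(FK)^{n+1}/\Delta\geq FK\rho$.
\end{proof}

\section{Normal form and stability estimates}\label{s3}

In this section $H$ satisfies~\eqref{hyph} and~\eqref{pert}. We fix $I_0\in D$, $0<r\leq r_0$, $K\geq1$ and $w=(\omega_*,\alpha)\in\R^{n+m}$ such that
\begin{equation}\label{local}
\varepsilon\leq\frac{\mu r^2}{2^{10}}, \qquad \|\omega_*-\nabla h(I_0)\|\leq\frac{\mu r}{5}\leq\frac{\Omega}{10}.
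\end{equation}
A harmonic $\nu$ is called \emph{fast} if $|\nu|\leq K$ and $\nu\cdot w\neq0$, and we assume that
\begin{equation}\label{fast}
|\nu\cdot w|\geq\tfrac95MKr \quad\text{for every fast }\nu.
\end{equation}

\subsection{Cauchy estimates}

For $\sigma>0$, let $\D_\sigma:=V_{\sigma r}(\{I_0\}\times\R^m)$, and let $U_\sigma$ be the set of real points $(x,y)$ with $\|I-I_0\|<\sigma r$. For a real-analytic function $G$ whose Fourier coefficients are holomorphic on $\D_\sigma$, put
\[ |G|_\sigma:=\sup_{y\in\D_\sigma}\sum_\nu|G_\nu(y)|e^{\sigma s_0|\nu|}. \]
Thus $|f|_1\leq\varepsilon$. We write $\{A,B\}=\partial_xA\cdot\partial_yB-\partial_yA\cdot\partial_xB$, and we use repeatedly the elementary bound
\begin{equation}\label{elem}
|\nu|\leq\frac{e^{cs_0|\nu|}}{ecs_0}, \quad c>0.
\end{equation}
The following facts are standard (compare \cite{Pos93}).

\begin{lemma}\label{cauchy}
Let $\sigma,\delta,\delta'>0$.

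$(i)$ We have $|\{A,B\}|_\sigma\leq(rs_0\delta\delta')^{-1}|A|_{\sigma+\delta}|B|_{\sigma+\delta'}$.

$(ii)$ If $|\chi|_{\sigma+2\delta}\leq rs_0\delta^2/6$, then for $|t|\leq1$ the Hamiltonian flow $\Phi^t$ of $\chi$ is defined on $U_\sigma$ and moves $y$ by at most $r\delta/2$. Moreover, $G\circ\Phi^t$ extends analytically with $|G\circ\Phi^t|_\sigma\leq2|G|_{\sigma+\delta}$.
\end{lemma}

\begin{proof}
We have $\partial_xA\cdot\partial_yB=\sum_\nu iA_\nu e^{i\nu\cdot x}\,\nu\cdot\partial_yB$. Cauchy's integral formula in the direction $\nu$ gives $|\nu\cdot\partial_yB|_\sigma\leq|\nu||B|_{\sigma+\delta'}/(r\delta')$. By~\eqref{elem} with $c=\delta$, this half of the bracket has norm at most $1/e$ times the bound in $(i)$. The other half is symmetric.

For $(ii)$, \eqref{elem} gives $\|\partial_x\chi\|\leq|\chi|_{\sigma+2\delta}/(2e\delta s_0)\leq r\delta/2$ on $U_{\sigma+2\delta}$, which proves the first claim. Let $G_0=G$ and $G_{p+1}=\{G_p,\chi\}$. Applying $(i)$ $p$ times, with margins $\delta/p$ and $\delta$, we get
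\[ |G_p|_\sigma\leq(p/6)^p|G|_{\sigma+\delta}\leq2^{-p}p!\,|G|_{\sigma+\delta}. \]
It remains to sum the Taylor series $\sum_pt^pG_p/p!$ of the analytic function $t\mapsto G\circ\Phi^t$.
\end{proof}

\subsection{Normal form}

We remove the fast harmonics only, and leave all the others in place, whatever their order. Recall that $L=w\cdot y$.

\begin{lemma}\label{normal}
Let $N=\lfloor Ks_0/6\rfloor$. There is a symplectic map $\Psi$ from a neighborhood of $\overline{U}_{1/2}$ into $U_{3/5}$ such that $H=(\bar h+Z+P)\circ\Psi$, where $Z$ has no fast harmonic and
\[ |Z|_{3/5}\leq2\varepsilon, \quad |P|_{3/5}\leq e^{-N}\varepsilon, \quad \sup|L\circ\Psi-L|\leq5\varepsilon. \]
\end{lemma}

\begin{proof}
If $N=0$, take $\Psi=\mathrm{Id}$, $Z=0$ and $P=f$. Let $N\geq1$. On $\D_1$ we have $\|\nabla\bar h-w\|\leq6Mr/5$, so by~\eqref{fast} every fast $\nu$ satisfies
\begin{equation}\label{divisor}
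|\nu\cdot\nabla\bar h(y)|\geq\tfrac13|\nu\cdot w|\geq\tfrac12MKr, \quad y\in\D_1.
\end{equation}
Put $\delta_0=1/10$ and $\delta_j=1/(10N)$ for $j\geq1$. Put also $\sigma_0=1$ and $\sigma_{j+1}=\sigma_j-2\delta_j$. Then $\sum_{j<N}\delta_j<1/5$ and $\sigma_N>3/5$. Starting from $P_0=f$, we construct Hamiltonians $H_j$, $0\leq j\leq N$, with
\begin{equation}\label{induction}
H_j=\bar h+Z_j+P_j, \quad Z_j=\sum_{i<j}(P_i-Q_i), \quad |P_j|_{\sigma_j}\leq10\delta_je^{-j}\varepsilon,
\end{equation}
where $Q_i$ is the sum of the fast harmonics of $P_i$.

Assume this done up to some $j<N$, and solve $\{\bar h,\chi_j\}=-Q_j$ by
\[ \chi_j=\sum_{\nu\text{ fast}}\frac{(P_j)_\nu(y)}{i\nu\cdot\nabla\bar h(y)}\,e^{i\nu\cdot x}. \]
From~\eqref{divisor}, $\varepsilon\leq2^{-10}Mr^2$ and $Ks_0\geq6N$ we obtain
\begin{equation}\label{chi}
\frac{|\chi_j|_{\sigma_j}}{rs_0\delta_j}\leq\frac{20e^{-j}\varepsilon}{Mr^2Ks_0}\leq\frac{e^{-j}}{300N}\leq\frac{\delta_j}{6}.
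\end{equation}
So Lemma~\ref{cauchy}$(ii)$ applies to the flow $\Phi_j^t$ of $\chi_j$, with $\sigma=\sigma_{j+1}$ and $\delta=\delta_j$. Differentiating $(\bar h+Z_{j+1}+tQ_j)\circ\Phi_j^t$ in $t$ shows that $H_j\circ\Phi_j^1=H_{j+1}$ on $U_{\sigma_{j+1}}$, where
\[ P_{j+1}:=\int_0^1\{Z_{j+1}+tQ_j,\chi_j\}\circ\Phi_j^t\,dt. \]
Now $Z_{j+1}+tQ_j$ is a sum over $i\leq j$, whose $i$-th term is obtained from $P_i$ by multiplying its Fourier coefficients by numbers in $[0,1]$. We apply Lemma~\ref{cauchy}$(i)$ to this term with $\sigma=\sigma_j-\delta_j$ and margins $\delta_i$ and $\delta_j$; note that $\sigma+\delta_i\leq\sigma_i$. Using Lemma~\ref{cauchy}$(ii)$, \eqref{chi} and $\sum_{i\geq0}e^{-i}<8/5$, we find
\[ |P_{j+1}|_{\sigma_{j+1}}\leq2\sum_{i\leq j}\frac{|P_i|_{\sigma_i}}{\delta_i}\cdot\frac{e^{-j}}{300N}\leq\frac{32e^{-j}\varepsilon}{300N}\leq\frac{e^{-j-1}\varepsilon}{N}. \]
This is~\eqref{induction} for $j+1$.

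Take $Z=Z_N$, $P=P_N$ and $\Psi=\Phi_{N-1}^{-1}\circ\dots\circ\Phi_0^{-1}$. The bounds on $Z$ and $P$ follow from~\eqref{induction}. The flows move $y$ by at most $\sum_{j<N}r\delta_j/2<r/10$ in total, so all successive images of $\overline U_{1/2}$ lie in $U_{3/5}$ and $\Psi$ is well defined. Along the flow of $\chi_j$, the first inequality in~\eqref{divisor} gives $|\dot L|=|w\cdot\partial_x\chi_j|\leq3e^{-j}\varepsilon$. Summing over $j$ yields the last estimate.
\end{proof}

\subsection{Stability estimates}

\begin{proposition}\label{stab}
Under~\eqref{local} and~\eqref{fast}, every solution with $I(0)=I_0$ satisfies
\[ \|I(t)-I_0\|<r/2, \quad |t|\leq T:=\frac{3s_0}{\Omega}e^{Ks_0/6}. \]
\end{proposition}

\begin{proof}
The vector field is bounded on $\overline U_{1/2}$, so the solution exists as long as it stays there. Suppose that, forwards or backwards, it first reaches $\|I-I_0\|=r/2$ at a time $t_1$ with $|t_1|\leq T$. Up to that time, its image under $\Psi$ is a solution for $\bar h+Z+P$ in $U_{3/5}$, along which $\dot L=-w\cdot\partial_x(Z+P)$. Each harmonic of $Z$ has $\nu\cdot w=0$ or $|\nu|>K$. Using~\eqref{elem} with $c=2/5$ for $Z$ and $c=3/5$ for $P$, we get
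\[ |\dot L|\leq\|w\|\Big(\sum_{|\nu|>K}|\nu||Z_\nu|+\sum_\nu|\nu||P_\nu|\Big)\leq\frac{\|w\|\varepsilon}{s_0}\Big(2e^{-Ks_0/5}+\frac53e^{-N-1}\Big)\leq\frac{11\|w\|\varepsilon}{3s_0}e^{-Ks_0/6}. \]
Since $\|w\|\leq11\Omega/10$ by~\eqref{local}, $L$ changes by at most $13\varepsilon$ along the image. By Lemma~\ref{normal}, it changes by at most $23\varepsilon$ along the solution itself. In~\eqref{split}, $H$ is constant and $f$ changes by at most $2\varepsilon$, so
\[ h(I(t_1))-h(I_0)-\omega_*\cdot(I(t_1)-I_0)\leq25\varepsilon\leq\frac{25\mu r^2}{1024}<\frac{\mu r^2}{40}. \]
But by convexity and~\eqref{local}, the left-hand side is at least
\[ \frac\mu2\Big(\frac r2\Big)^2-\frac{\mu r}{5}\cdot\frac r2=\frac{\mu r^2}{40}, \]
a contradiction.
\end{proof}

\section{Proof of the main result}\label{s4}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We may assume $\varepsilon>0$. Let $K=(\varepsilon_0/\varepsilon)^a\geq1$ and
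\begin{equation}\label{defR}
F:=\frac{10M}{\mu}, \quad R:=32(FK)^n\sqrt{\varepsilon/\mu}.
\end{equation}
Substituting $\varepsilon=\varepsilon_0K^{-2(n+1)(\tau+1)}$ gives
\[ R=\frac{\gamma}{F(n+1)^\tau K^{(n+1)\tau+1}}=R_*\left(\frac{\varepsilon}{\varepsilon_0}\right)^b. \]
In particular $\gamma((n+1)K^{n+1})^{-\tau}=FKR\geq2MKR$, as $\mu\leq1$. Therefore $\varepsilon\leq\varepsilon_*$ and~\eqref{dio} imply
\begin{equation}\label{needed}
R\leq r_0, \qquad |l\cdot\alpha|\geq2MKR \quad\text{for } 0<|l|\leq(n+1)K^{n+1}.
\end{equation}

The second condition is~\eqref{arith} with $\rho_0=\frac{32}{5}\sqrt{\mu\varepsilon}$. Apply Lemma~\ref{gap} to $\omega=\nabla h(I_0)$, and set $r=5\rho/\mu$. Then
\[ 32\sqrt{\varepsilon/\mu}\leq r\leq R\leq r_0, \quad \|\omega_*-\nabla h(I_0)\|\leq\frac{\mu r}{5}, \quad (F-1)K\rho\geq\frac95MKr. \]
Taking $l=(1,0,\dots,0)$ in~\eqref{needed} also gives $\Omega\geq|\alpha_1|\geq2\mu r$. Thus~\eqref{local} and~\eqref{fast} hold, and Proposition~\ref{stab} yields $\|I(t)-I_0\|<R/2$ for $|t|\leq T_*e^{Ks_0/6}$. This is the required estimate, with a factor $2$ to spare in the radius.
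\end{proof}

\section{A more general stability result}\label{s5}

The Diophantine condition and the particular value of $K$ served only to establish~\eqref{needed}. The last paragraph of the proof therefore gives the following statement.

\begin{theorem}\label{thm2}
Assume~\eqref{hyph} and~\eqref{pert}, with $\varepsilon>0$ and any $\alpha\in\R^m$. Let $K\geq1$ and define $R$ by~\eqref{defR}. If~\eqref{needed} holds, then every solution of~\eqref{Ham} with $I(0)=I_0\in D$ satisfies
\[ \|I(t)-I_0\|<R/2, \quad |t|\leq\frac{3s_0}{\Omega}e^{Ks_0/6}. \]
\end{theorem}

If $\alpha$ is merely non-resonant, any given $K$ is allowed once $\varepsilon$ is small enough, and~\eqref{needed} forces $R\leq\Omega/(2MK)$. This is the counterpart of the general result in \cite[\S7]{Bou16}.

\section{Concluding remarks}\label{s6}

Let us say where the saving comes from. The proof in \cite{Bou16} introduces maximal and admissible submodules, attaches a zone and a block to each of them, and proves a non-resonance estimate on every block. It then needs two stability statements, one for the resonant blocks and one, taken from \cite{Pos93}, for the non-resonant block. Lemma~\ref{gap} retains the two determinant estimates behind that construction, but uses them at a single point, where the maximality of $d$ does the work of the covering. The resonance relations are then forgotten: \S\ref{s3} sees only the vector $w$, and does not distinguish whether it is resonant. Lemma~\ref{gap} and Proposition~\ref{stab} thus replace the geometry and both stability statements, while Lemmas~\ref{cauchy} and~\ref{normal} supply the averaging that \cite{Bou16} and \cite{BBGL26} quote from the literature.

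The origin of the exponents can be read off from Lemma~\ref{gap}. The radius starts at order $\sqrt\varepsilon$ and grows by at most a factor of order $K^n$, which gives $b=1/2-na$. Condition~\eqref{arith} asks that $\sqrt\varepsilon K^{n+1}$ be at most of order $K^{-(n+1)\tau}$, which gives $a$. The argument does not improve these exponents, and it does not decide the conjecture of Chirikov and Lochak.

\begin{thebibliography}{BBGL26}

\bibitem[BBGL26]{BBGL26} D.~Bambusi, S.~Barbieri, M.~Giralt and B.~Langella, \emph{Nekhoroshev theorem for time quasiperiodic perturbations of P-steep systems}, arXiv:2606.30841 (2026).

\bibitem[BG86]{BG86} G.~Benettin and G.~Gallavotti, \emph{Stability of motions near resonances in quasi-integrable Hamiltonian systems}, J. Stat. Phys. \textbf{44} (1986), 293--338.

\bibitem[BG93]{BG93} D.~Bambusi and A.~Giorgilli, \emph{Exponential stability of states close to resonance in infinite dimensional Hamiltonian systems}, J. Stat. Phys. \textbf{71} (1993), 569--606.

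\bibitem[BGPP13]{BGPP13} D.~Bambusi, A.~Giorgilli, S.~Paleari and T.~Penati, \emph{Normal form and energy conservation of high frequency subsystems without nonresonance conditions}, Istituto Lombardo (Rend. Scienze) \textbf{147} (2013), 149--165.

\bibitem[Bou16]{Bou16} A.~Bounemoura, \emph{Nekhoroshev's estimates for quasi-periodic time-dependent perturbations}, Comment. Math. Helv. \textbf{91} (2016), 653--703. Numbering refers to the June 2015 version, arXiv:1506.06470.

\bibitem[Chi79]{Chi79} B.~V. Chirikov, \emph{A universal instability of many-dimensional oscillator systems}, Phys. Rep. \textbf{52} (1979), 263--379.

\bibitem[GHL13]{GHL13} L.~Gauckler, E.~Hairer and C.~Lubich, \emph{Energy separation in oscillatory Hamiltonian systems without any non-resonance condition}, Comm. Math. Phys. \textbf{321} (2013), 803--815.

\bibitem[LMS03]{LMS03} P.~Lochak, J.-P. Marco and D.~Sauzin, \emph{On the splitting of invariant manifolds in multidimensional near-integrable Hamiltonian systems}, Mem. Amer. Math. Soc. \textbf{163} (2003), no.~775.

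\bibitem[LN92]{LN92} P.~Lochak and A.~I. Neishtadt, \emph{Estimates of stability time for nearly integrable systems with a quasiconvex Hamiltonian}, Chaos \textbf{2} (1992), 495--499.

\bibitem[Loc92]{Loc92} P.~Lochak, \emph{Canonical perturbation theory via simultaneous approximation}, Russian Math. Surveys \textbf{47} (1992), no.~6, 57--133.

\bibitem[Nei84]{Nei84} A.~I. Neishtadt, \emph{The separation of motions in systems with rapidly rotating phase}, J. Appl. Math. Mech. \textbf{48} (1984), 133--139.

\bibitem[Nek77]{Nek77} N.~N. Nekhoroshev, \emph{An exponential estimate of the time of stability of nearly integrable Hamiltonian systems}, Russian Math. Surveys \textbf{32} (1977), no.~6, 1--65.

\bibitem[P\"os93]{Pos93} J.~P\"oschel, \emph{Nekhoroshev estimates for quasi-convex Hamiltonian systems}, Math. Z. \textbf{213} (1993), 187--216.

\bibitem[YL26]{YL26} B.~Yu and Y.~Li, \emph{The optimal Nekhoroshev time exponent $\frac{n-1}{2n(n-2)}$ at the classical radius}, arXiv:2612.23816 (2026).

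\end{thebibliography}

\end{document}
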